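\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{de}[theo]{Definition}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\FF}{\mathrm{FF}}
\newcommand{\ML}{\mathcal{ML}}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\N}{\mathcal N}
\newcommand{\nn}{\mathsf n}

\title{Spectral theorems without irreducibility for random walks on mapping class groups and $\Out(F_N)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi_n$ be a random walk with finite first moment on a mapping class group or on $\Out(F_N)$. With no assumption on the subgroup generated by the increments, we prove that $\frac1n\log\lambda(\Phi_n)$ converges almost surely to the drift, where $\lambda$ is the top stretching factor. All the other stretching factors also satisfy a law of large numbers. Moreover, the normalized logarithmic growth rate of a curve or conjugacy class under iteration of $\Phi_n$ converges to its Lyapunov exponent, uniformly over all curves or conjugacy classes. Earlier results concerned the top stretching factor of a nonelementary walk.
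\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The norm of a product of $n$ independent, identically distributed matrices grows at a deterministic exponential rate, by a theorem of Furstenberg and Kesten \cite{FKe}. Each vector also has a deterministic rate, as shown by Furstenberg--Kifer \cite{FKi} and Hennion \cite{Hen}. Eigenvalues are harder to follow, since the spectral radius is not submultiplicative. Guivarc'h \cite{Gui} related all of them to the Lyapunov exponents under an irreducibility assumption. Aoun and Sert \cite{AS} removed that assumption for measures with finite second moment.

Dahmani and Horbez \cite{DH} obtained analogues of Guivarc'h's theorem for the top stretching factor of nonelementary random walks on mapping class groups and on $\Out(F_N)$. We treat all random walks with finite first moment, and the whole spectrum.

Throughout, $\Phi_n=s_n\cdots s_1$, where the $s_i$ are independent with law $\mu$. This is the inverse of the right random walk for the reflected measure, so it corresponds to $\Phi_n^{-1}$ in \cite{DH}. We write $\|g\|$ for the length of a simple closed curve in a fixed hyperbolic metric, or of a nontrivial conjugacy class of $F_N$ in a fixed basis. Set
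\[
\|\Phi\|=\sup_g\frac{\|\Phi g\|}{\|g\|},\qquad
\lambda(\Phi)=\lim_{k\to\infty}\|\Phi^k\|^{1/k},\qquad
\lambda(\Phi,g)=\lim_{k\to\infty}\|\Phi^kg\|^{1/k}.
\]
The last limit exists by \cite{Thu,Lev}. The measure $\mu$ has \emph{finite first moment} if $\log\|\cdot\|$ is integrable. Then so is $|\Phi|:=\log\|\Phi\|+\log\|\Phi^{-1}\|$ (see \cite{AKB} for free groups). The almost sure limit $L$ of $\frac1n\log\|\Phi_n\|$ is the \emph{drift}, for the Teichm\"uller metric or for the Lipschitz metric on outer space. Extending work of Karlsson \cite{Kar}, Horbez \cite{Hor1} proved that every $g$ has a deterministic \emph{Lyapunov exponent}
\[
\chi(g)=\lim_{n\to\infty}\tfrac1n\log\|\Phi_ng\|\quad\text{almost surely},
\]
and that $\chi$ takes finitely many values. Our arguments also recover this.

\paragraph*{Mapping class groups.}
Let $S$ be a closed, connected, oriented hyperbolic surface. Suppose that the semigroup generated by the support of $\mu$ contains two independent pseudo-Anosov elements. Then $\frac1n\log\lambda(\Phi_n)\to L$ almost surely. This was proved in \cite{DH} under a second moment condition, and by Baik, Choi and Kim \cite{BCK} under a first moment condition. Choi \cite{Ch1} obtained finer limit laws in the same setting.

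For $\Phi\in\Mod(S)$, let $\lambda_1(\Phi)\ge\lambda_2(\Phi)\ge\dots$ be the stretching factors of its pseudo-Anosov components, listed with multiplicity and followed by $1$'s. If components are permuted, pass to a power and take roots. Thus $\lambda_1=\lambda$.

\begin{theo}\label{mod}
Let $\mu$ be any probability measure on $\Mod(S)$ with finite first moment. There are constants $L=\chi_1\ge\chi_2\ge\dots\ge0$ such that, almost surely,
\[
\tfrac1n\log\lambda_i(\Phi_n)\longrightarrow\chi_i\ \text{ for all }i,
\qquad\text{and}\qquad
\sup_\gamma\left|\tfrac1n\log\lambda(\Phi_n,\gamma)-\chi(\gamma)\right|\longrightarrow0,
\]
where $\gamma$ ranges over all essential simple closed curves.
\end{theo}

\paragraph*{$\Out(F_N)$.}
For $\Out(F_N)$, the convergence $\frac1n\log\lambda(\Phi_n)\to L$ was proved in \cite{DH} when $\mu$ has finite second moment and its support generates a semigroup containing two independent fully irreducible elements. Choi \cite{Ch2} reduced the moment condition to a first moment, again for nonelementary measures. This is the strongest earlier result that we know.

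For $\Phi\in\Out(F_N)$, let $\lambda_1(\Phi)\ge\lambda_2(\Phi)\ge\dots$ be the expansion factors of its attracting laminations, with the same conventions as above. These are the Perron--Frobenius eigenvalues of the exponential strata of a relative train track map \cite{BFH}, and again $\lambda_1=\lambda$. Our main result is the following.

\begin{theo}\label{out}
Let $N\ge2$, and let $\mu$ be any probability measure on $\Out(F_N)$ with finite first moment. There are constants $L=\chi_1\ge\chi_2\ge\dots\ge0$ such that, almost surely:
\begin{enumerate}
\item $\frac1n\log\lambda_i(\Phi_n)\to\chi_i$ for all $i$, and in particular $\frac1n\log\lambda(\Phi_n)\to L$;
\item $\displaystyle\sup_{g}\left|\tfrac1n\log\lambda(\Phi_n,g)-\chi(g)\right|\to0$, where $g$ ranges over all nontrivial conjugacy classes.
\end{enumerate}
\end{theo}

In particular, the set of numbers $\frac1n\log\lambda(\Phi_n,g)$ converges in the Hausdorff metric to the set of Lyapunov exponents. Also, for large $n$, every conjugacy class that grows polynomially under $\Phi_n$ has Lyapunov exponent zero. This may be compared with the theorems of Clay--Uyanik \cite{CU} and Guerch \cite{Gue}, which find in a given subgroup one element that is atoroidal, or has the fewest possible polynomially growing classes.

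The moment condition cannot be dropped. If $\mu$ is supported on the powers of one pseudo-Anosov or fully irreducible element and has infinite first moment, then $\frac1n\log\lambda(\Phi_n)$ is almost surely unbounded, by the Borel--Cantelli lemma.

\paragraph*{Strategy of proofs.}
A finite index subgroup $H$ preserves a maximal decomposition into subsurfaces, or a maximal chain of free factor systems. Each piece provides an action of $H$ on a hyperbolic graph. This action may be elementary, and $\Phi_n$ need not lie in $H$. We therefore repeat the word $s_1,\dots,s_n$ periodically and follow the resulting path in $H$. Using Gou\"ezel's large deviation bound \cite{Gou}, we show that its image in the graph is almost geodesic. We then lift this fact to stretching factors. The scheme of lifting from a hyperbolic graph comes from \cite{DH}. Our lifting criterion is an additivity inequality, in the spirit of the contraction properties of \cite{AK,Ch2}.

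Assertion 2 of Theorem \ref{out} needs more. A conjugacy class can cross a free factor without lying in it, and the cancellation caused by the rest of the group is invisible in the graph. We show that a long leaf segment survives this cancellation at a positive proportion of times. At those times, the weak attraction theorem of Handel and Mosher \cite{HM1} confines a slowly growing class to a nonattracting subgroup system. The intersection of these constraints turns out to be deterministic.

\paragraph*{Structure of the paper.}
Section \ref{s1} contains the probabilistic estimates, and Section \ref{s2} the lifting theorem. Theorem \ref{mod} is proved in Section \ref{s3}, and Theorem \ref{out} in Section \ref{s4}.

\section{Periodized random walks and hyperbolic spaces}\label{s1}

\subsection{Setting and notation}

Let $G$ be a countable group with a symmetric subadditive function $|\cdot|:G\to[0,\infty)$. Let $\mu$ be a probability measure whose support generates $G$, with $|\cdot|$ integrable. Let $H$ be a normal subgroup of finite index $m$, and $r:G/H\to G$ a section with $r(1)=1$. Let $H^+$ be the semigroup of those products of elements of the support that lie in $H$. Every coset of $H$ contains a product of elements of the support, so $H^+$ generates $H$ by Schreier's lemma.

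Let $\Omega$ be the space of $\omega=(i_0,(s_k)_{k\in\mathbb Z})$, where $i_0$ is uniform in $G/H$, the $s_k$ have law $\mu$, and all are independent. Define \emph{states} $i_k$ and elements of $H$ by
\[
i_k=s_ki_{k-1},\qquad u_k=r(i_k)^{-1}s_k\,r(i_{k-1}),\qquad u_{a,b}=u_b\cdots u_{a+1}=u_{b,a}^{-1}\quad(a\le b).
\]
The states form an irreducible finite Markov chain, so the shift $\theta$ is ergodic on $\Omega$. An almost sure statement holds, for almost every $(s_k)$, for all values of $i_0$ at once. When $i_0=1$ we have $\Phi_n=r(i_n)u_{0,n}$. Reversing time and inverting the increments gives a process of the same kind.

Now replace $(s_k)$ by the $n$-periodic sequence that agrees with it for $1\le k\le n$, and keep $i_0$. We denote the resulting elements by $u^n_k$ and $u^n_{a,b}$, and call this the \emph{periodic path}. The sequence $(u^n_k)$ has period $mn$. On each interval $[jn,(j+1)n]$ it is a copy of the original path on $[0,n]$, for some initial state. We put $\Psi_n=u^n_{0,mn}$. When $i_0=1$, this is $\Phi_n^m$.

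\subsection{Three ergodic lemmas}

A function $E:H\to\mathbb R$ is \emph{controlled} if $E(uv)\le E(u)+E(v)$ and $|E(u)|\le C|u|+C$ for some $C$. We let $L_E$ be the almost sure limit of $\frac1nE(u_{0,n})$ given by Kingman's theorem, and $\tau_E(u)=\lim_k\frac1kE(u^k)\le E(u)$.

\begin{lemma}\label{king}
If $E$ is controlled, then almost surely $E(u_{a,b})=(b-a)L_E+o(n)$, uniformly for $0\le a\le b\le n$. In particular $E(\Psi_n)\le mnL_E+o(n)$.
\end{lemma}

\begin{proof}
The lower bound follows from $E(u_{a,b})\ge E(u_{0,b})-E(u_{0,a})$. For the upper bound, cut $[a,b]$ into blocks of length $K$, and average over the $K$ offsets:
\[
E(u_{a,b})\le\frac1K\sum_{k=a}^{b-1}E(u_{k,k+K})+O\Big(K+K\max_{1\le k\le n+K}|u_k|\Big).
\]
By Birkhoff's theorem, the right side is $\frac{b-a}{K}\,\mathbb E[E(u_{0,K})]+o(n)$, uniformly. Let $K\to\infty$.
\end{proof}

The next lemma adapts an argument of Furstenberg and Kifer \cite{FKi}. Let $Z$ be a cone, with the origin removed, whose projectivization $PZ$ is compact and metrizable. Suppose that $H$ acts on $Z$ by homeomorphisms commuting with scaling. Let $\nn:Z\to(0,\infty)$ be continuous and homogeneous, and assume that $E(u)=\log\sup_z\nn(uz)/\nn(z)$ is controlled.

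\begin{lemma}\label{cone}
Let $Z=Z_1\sqcup\dots\sqcup Z_p$ be a partition into invariant Borel cones. Suppose that there are homogeneous Borel functions $\nn_j:Z_j\to(0,\infty)$ and controlled functions $D_j$ with $\nn_j(uz)\le e^{D_j(u)}\nn_j(z)$. Then $L_E\le\max_jL_{D_j}$.
\end{lemma}

\begin{proof}
Choose $z_n\in PZ$, as a function of $u_{0,n}$, realizing the supremum in $E(u_{0,n})$. Average the laws of $(\theta^k\omega,u_{0,k}z_n)$ over $0\le k<n$. These measures have a fixed marginal on $\Omega$, so they have a weak accumulation point. It is invariant under $(\omega,z)\mapsto(\theta\omega,u_1z)$. The function $\sigma(\omega,z)=\log(\nn(u_1z)/\nn(z))$ is continuous and dominated by $C|u_1|+C$, so its integral for the limit measure is $L_E$.

Take an ergodic component on which the integral of $\sigma$ is at least $L_E$. It has the same marginal on $\Omega$, and is carried by one $Z_j$. For a typical $(\omega,z)$ we have $\lim\frac1n\log\nn(u_{0,n}z)\ge L_E$. By recurrence, $\nn_j(u_{0,n}z)/\nn(u_{0,n}z)$ is bounded below along a subsequence. Hence $L_E\le L_{D_j}$.
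\end{proof}

\begin{lemma}\label{fixed}
Let $Y$ be a countable $H$-set, and let $y:\Omega\to Y$ be measurable, with $y(\theta\omega)=u_1y(\omega)$ almost surely. Then $y(\omega)$ is almost surely fixed by $H$.
\end{lemma}

\begin{proof}
Let $y_0$ be a value taken with positive probability. The process $(i_k,u_{0,k}y_0)$ is the $\mu$-random walk for the action $s(i,z)=(si,r(si)^{-1}s\,r(i)z)$ of $G$ on $G/H\times Y$. By Birkhoff's theorem, some state $(i,y_0)$ is revisited with positive frequency, with positive probability. It is thus positive recurrent, and its class carries a stationary probability measure. The atoms of maximal mass form a finite $G$-invariant set. Hence $Y_0=Hy_0$ is finite.

The walk on $G/H\times Y_0$ is irreducible and preserves the uniform measure. So $(\omega,z)\mapsto(\theta\omega,u_1z)$ is ergodic on $\Omega\times Y_0$. The graph of $y$ meets this space in an invariant set whose measure is positive and at most $1/|Y_0|$. Therefore $|Y_0|=1$.
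\end{proof}

\subsection{Actions on hyperbolic spaces}

Let $H$ act by isometries on a geodesic hyperbolic space $X$ with basepoint $o$. Choose $\delta$ so that the $\delta$-inequality for Gromov products holds on $X\cup\partial X$. The attracting and repelling points of a loxodromic element $h$ are written $h^+$ and $h^-$.

\begin{de}
The action is \emph{admissible} if $u\mapsto d(o,uo)$ is controlled, $H$ contains a loxodromic element, and one of the following holds:
\begin{itemize}
\item[(E)] $H$ fixes a point of $\partial X$;
\item[(NE)] every subsemigroup that generates $H$ contains two loxodromic elements with disjoint fixed sets.
\end{itemize}
\end{de}

A semigroup of isometries with unbounded orbits either contains two such loxodromic elements, or preserves a point or a pair of points of $\partial X$ \cite[Section 6.2]{DSU}. So we have the following criterion.
\begin{quote}
$(*)$ Suppose that $u\mapsto d(o,uo)$ is controlled, that $H$ contains a loxodromic element, and that every semigroup generating a finite index subgroup of $H$ has unbounded orbits. Then all sufficiently small finite index subgroups act admissibly.
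\end{quote}

Assume from now on that the action is admissible. Put $x_k=u_{0,k}^{-1}o$ and $x^n_k=(u^n_{0,k})^{-1}o$, and let $\ell$ be the drift of $(x_k)$. If $\ell>0$, then $(x_k|x_{k+1})_o=\ell k+o(k)$. So $x_k$ converges to a point $\zeta\in\partial X$, with $(x_k|\zeta)_o=\ell k+o(k)$. Likewise $x_{-k}$ converges to a point $\check\zeta$.

In case (NE) we use Gou\"ezel's theorem \cite{Gou}. It states that a random walk whose support generates a semigroup as in (NE) has positive drift, and that for any $\rho$ smaller than the drift, the probability of being within distance $\rho q$ of $o$ at time $q$ decays exponentially in $q$. Observing our process at its successive returns to a given state yields such a walk on $H$, with drift $m\ell$. In particular $\ell>0$ in case (NE).

In case (E), let $\xi$ be a fixed point. Put $b(x)=d(o,x)-2(x|\xi)_o$ and $\beta(u)=b(u^{-1}o)$. The function $b$ is a coarse Busemann function, so $\beta$ is a quasimorphism. Thus $\beta+C$ and $-\beta+C$ are controlled for large $C$. If $\ell>0$, the drift of $\beta$ is $-\ell$ when $\zeta=\xi$, and $\ell$ otherwise.

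\begin{prop}\label{align}
Assume $\ell>0$. Almost surely, $\Psi_n$ is loxodromic for all large $n$, and $(x^n_a|x^n_c)_{x^n_b}=o(n)$ uniformly over all integers $a\le b\le c$.
\end{prop}

\begin{proof}
Let $p=\lfloor n/2\rfloor$. We first show that almost surely, for all initial states,
\begin{equation}\label{junction}
d(x^n_{n-p},x^n_{n+p})\ge2p\ell-o(n).
\end{equation}
In case (E), apply Lemma \ref{king} to $\beta$ on each half of the interval. This gives $|\beta(u^n_{n-p,n+p})|=2p\ell+o(n)$, and \eqref{junction} follows.

In case (NE), note that the increments $s_{n-p+1},\dots,s_n,s_1,\dots,s_p$ are independent. Fix $\epsilon>0$ and a state $i$. Run the process from $i$ with these increments, and let $q=\lfloor(1-\epsilon)2p/m\rfloor$. Return times to $i$ have mean $m$ and exponential tails. So, outside an event of probability exponentially small in $n$, the $q$-th return occurs after a number of steps between $(1-2\epsilon)2p$ and $2p$. By Gou\"ezel's theorem, outside another such event, the displacement at that time is at least $(1-\epsilon)m\ell q$. By the Borel--Cantelli lemma, both properties hold for all large $n$ and all $i$. The remaining steps number at most $4\epsilon p$, and by Lemma \ref{king} they move the point by at most $4\epsilon p\ell+o(n)$. This proves \eqref{junction}.

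An interval of length at most $p$ lies either in some $[jn,(j+1)n]$ or in some $[jn-p,jn+p]$. By Lemma \ref{king}, \eqref{junction} and the triangle inequality,
\[
d(x^n_a,x^n_b)=(b-a)\ell+o(n)\qquad\text{uniformly for }0\le b-a\le p.
\]
Sample the periodic path with steps between $n/10$ and $n/5$. Consecutive points are at distance at least $\ell n/10-o(n)$, and the Gromov product at each point of its two neighbours is $o(n)$. By the local-to-global principle, such a chain escapes linearly, and all its Gromov products $(x|z)_y$ with $y$ between $x$ and $z$ are $o(n)$. Every point of the path is within $o(n)$ of the geodesic joining the two adjacent sampled points. Both assertions follow.
\end{proof}

For a loxodromic element $h$ and numbers $R,K$, define the events
\begin{align*}
\mathcal G^+(R,K)&=\{i_0=1\text{ and }(x_k|h^-)_o\ge R+\delta\text{ for all }k\ge K\},\\
\mathcal G^-(R,K)&=\{i_0=1\text{ and }(x_{-k}|h^+)_o\ge R+\delta\text{ for all }k\ge K\}.
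\end{align*}
Given $i_0=1$, the first depends only on the future and the second only on the past.

\begin{lemma}\label{good}
Assume $\ell>0$. There is a loxodromic element $h\in H^+$ with the following properties.
\begin{enumerate}
\item For every $R$, both events $\mathcal G^\pm(R,K)$ have positive probability when $K$ is large.
\item Fix $R,K$ and $\eta>0$. Almost surely, for large $n$ and all $t\in[\eta n,(1-\eta)n]$, if $\theta^t\omega\in\mathcal G^+(R,K)$ then $((u^n_{t,b})^{-1}o|h^-)_o\ge R$ for all $b\ge t+K$. Similarly, if $\theta^t\omega\in\mathcal G^-(R,K)$ then $(u^n_{a,t}o|h^+)_o\ge R$ for all $a\le t-K$.
\end{enumerate}
\end{lemma}

\begin{proof}
Condition on $i_0=1$. It suffices for Assertion 1 to find a loxodromic $h\in H^+$ such that each of $\zeta\ne h^+$ and $\check\zeta\ne h^-$ has positive probability. Indeed, starting the future with a word spelling $h^k$ replaces $\zeta$ by $h^{-k}\zeta$, which tends to $h^-$. The past is symmetric.

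If $H$ fixes no boundary point, any loxodromic $h\in H^+$ will do: a point almost surely equal to $\zeta$ or to $\check\zeta$ would be fixed by $H^+$, hence by $H$. In case (E), exactly one of $\zeta,\check\zeta$ equals $\xi$, according to the sign of the drift of $\beta$. Choose $h\in H^+$ with $\beta(h)$ large and of that sign. Then $h$ is loxodromic, with $h^-=\xi$ if $\zeta=\xi$, and $h^+=\xi$ if $\check\zeta=\xi$. This is what we need.

For Assertion 2, put $t'=t+\lfloor\eta n\rfloor$. The two paths agree on $[t,t']$. For $b\ge t'$, Proposition \ref{align} gives $(x^n_{t'}|x^n_b)_{x^n_t}\ge\ell\eta n-o(n)\ge R+\delta$. Conclude by the $\delta$-inequality. The past is symmetric.
\end{proof}

\section{Lifting to stretching factors: an abstract statement}\label{s2}

We keep an admissible action of $H$ on $X$.

\begin{de}\label{add}
A controlled function $D:H\to[0,\infty)$ is \emph{compatible} with the action if $d(o,uo)\le CD(u)+C$ for some $C$, and if for every loxodromic $h\in H$ there are $R$ and $C_h$ such that
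\begin{equation}\label{additive}
D(vu)\ge D(v)+D(u)-C_h\quad\text{whenever }(uo|h^+)_o\ge R\text{ and }(v^{-1}o|h^-)_o\ge R.
\end{equation}
\end{de}

If $D$ is compatible, so is $\check D(u)=D(u^{-1})$: apply \eqref{additive} for $h^{-1}$.

\begin{theo}\label{lift}
Let $D$ be compatible. Then $L_D>0$ if and only if $\ell>0$, and almost surely
\[
\frac{\tau_D(\Psi_n)}{mn}\longrightarrow L_D.
\]
If $L_D>0$, then almost surely $\Psi_n$ is loxodromic for large $n$, and uniformly for $a\le b$,
\begin{equation}\label{linear}
D(u^n_{a,b})=(b-a)L_D+o(1)(n+b-a).
\end{equation}
\end{theo}

\begin{proof}
\textbf{Step 1: Comparison of the drifts.}
Clearly $\ell>0$ implies $L_D>0$. In case (NE) we already know that $\ell>0$. In case (E), we prove the converse by showing that $D(u)\le Cd(o,uo)+C$ on $H$.

Choose a loxodromic $h$ with $h^+=\xi$. For $u\in H$, the rays $(h^ko)_{k\ge0}$ and $(uh^ko)_{k\ge0}$ both tend to $\xi$. Along each of them, $b$ decreases at the rate of the stable translation length of $h$, up to a bounded error. So there are $\kappa$ independent of $u$, and integers $k_0,k_1$ of size $O(d(o,uo)+1)$, with $d(uh^ko,h^{k+k_1}o)\le\kappa$ for all $k\ge k_0$.

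Fix $J$ so large that points within $\kappa$ of $h^{\pm J}o$ have Gromov product at least $R$ with $h^\pm$. The element $v=h^{-(k_0+J+k_1)}uh^{k_0+J}$ moves $h^Jo$ and $h^{-J}o$ by at most $\kappa$. Apply \eqref{additive} to $h^{2J}=(h^Jv^{-1})(vh^J)$. It gives $D(vh^J)\le D(h^{2J})+C_h$. Thus $D(v)$ is bounded independently of $u$, and $D(u)=O(d(o,uo)+1)$.

If $L_D=0$, then $0\le\tau_D(\Psi_n)\le D(\Psi_n)=o(n)$ by Lemma \ref{king}. We now assume $L_D>0$.

\medskip\noindent\textbf{Step 2: Cut times.}
Take $h$ from Lemma \ref{good} and $R$ from \eqref{additive}. For large $K$, the event
\[
\mathcal G=\mathcal G^+(R,K)\cap\mathcal G^-(R,K)\cap\{|u_k|\le K\text{ for }|k|\le K\}
\]
has positive probability. There is $C_1$ such that, whenever $\theta^t\omega\in\mathcal G$,
\begin{equation}\label{cut}
D(u_{a,b})\ge D(u_{a,t})+D(u_{t,b})-C_1\qquad\text{for all }a\le t\le b.
\end{equation}
This is \eqref{additive} if $t-a$ and $b-t$ are at least $K$. Otherwise one factor has bounded length, and subadditivity suffices. We call $t$ a \emph{cut time} of a path if \eqref{cut} holds for that path.

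By Birkhoff's theorem, the gaps between the times $t\in[0,n]$ with $\theta^t\omega\in\mathcal G$ are $o(n)$. By Lemma \ref{good}, for fixed $\eta$ and large $n$, those in $[\eta n,(1-\eta)n]$ are also cut times of the periodic path. This holds for all initial states, hence in every period.

\medskip\noindent\textbf{Step 3: Conclusion.}
In each period $[jn,(j+1)n]$, choose a cut time within $2\eta n$ of each end. Split $[a,b]$ at these times and apply \eqref{cut}. Pieces inside a period are estimated by Lemma \ref{king}. The others have length at most $4\eta n$, and we use $D\ge0$ on them. Letting $\eta\to0$ gives the lower bound in \eqref{linear}. The upper bound follows from Lemma \ref{king}. Taking $a=0$, $b=kmn$ and $k\to\infty$ gives the limit of $\tau_D(\Psi_n)/mn$. Loxodromy is Proposition \ref{align}.
\end{proof}

The next estimate is only needed for Assertion 2 of Theorem \ref{out}. It bounds the accumulated effect of an error made at every step. Fix any $C_0>0$, put $W_k=e^{C_0|u_k|+C_0}$, and let
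\[
J(t,b)=\sum_{k=t+1}^bW_k\,e^{D(u_{k,b})-D(u_{t,b})}.
\]
Let $J^n(t,b)$ be the same sum for the periodic path.

\begin{prop}\label{errors}
Let $D$ be compatible, with $L_D>0$. There is an almost surely finite function $M$ of $(i_0,s_1,s_2,\dots)$ such that almost surely:
\begin{enumerate}
\item $J(t,b)\le M(\theta^t\omega)$ for all $t<b$;
\item for large $n$, $J^n(t,b)\le M(\theta^t\omega)$ for all $t\in[n/3,2n/3]$ and all $b\ge n$.
\end{enumerate}
The same holds with time reversed, $D$ replaced by $\check D$, and $b\ge n$ replaced by $b\le0$.
\end{prop}

\begin{proof}
If $t'$ is a cut time and $t\le k\le t'\le b$, then \eqref{cut} and subadditivity give
\begin{equation}\label{stop}
D(u_{k,b})-D(u_{t,b})\le D(u_{k,t'})-D(u_{t,t'})+C_1.
\end{equation}
Put
\[
M=1+e^{C_1}\sum_{k\ge1}W_k\sup_{b\ge k}e^{D(u_{k,b})-D(u_{0,b})}.
\]
There is a cut time in $[k,k+o(k)]$. By \eqref{stop} and Lemma \ref{king}, the supremum is at most $e^{-kL_D+o(k)}$. Also $W_k=e^{o(k)}$. So $M$ is finite, and Assertion 1 is clear.

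For Assertion 2, choose a cut time $t'\in[3n/4,4n/5]$ of the periodic path. By \eqref{stop}, the terms with $k\le t'$ contribute at most $M(\theta^t\omega)-1$. Let $k>t'$, so that $k-t\ge n/12$. If $b>k+n$, use \eqref{stop} to replace $b$ by a cut time in $[k,k+n]$. Then \eqref{linear} bounds the $k$-th term by $e^{-(k-t)L_D/2}$ for large $n$, because $\max_{1\le k\le n}|s_k|=o(n)$. These terms sum to at most $1$. The reversed statement has the same proof, applied to $\check D$.
\end{proof}

\section{The spectral theorem for $\Mod(S)$}\label{s3}

Let $G$ be the group generated by the support of $\mu$. Choose a multicurve $\Sigma$, possibly empty, with the largest number of components among those with finite $G$-orbit. Let $H$ be a normal subgroup of finite index that preserves each component of $\Sigma$ and of $S\setminus\Sigma$. A \emph{piece} is a component $Y$ of $S\setminus\Sigma$ other than a pair of pants. By maximality, no essential nonperipheral curve of $Y$ has finite $H$-orbit.

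Let $X_Y$ be the curve graph of $Y$, which is hyperbolic \cite{MM}. We use Klarreich's theorem \cite{Kla} in the following form. The boundary $\partial X_Y$ is the space of minimal filling laminations of $Y$. A sequence of curves converges to such a lamination if and only if all its accumulation points in $P\ML(Y)$ have that support. Moreover, a sequence converging in $P\ML(Y)$ to a lamination with minimal filling support is unbounded in $X_Y$. Define
\[
D_Y(u)=\log\sup_{\alpha\in\ML(Y)\setminus\{0\}}\frac{\|u\alpha\|}{\|\alpha\|}.
\]
This function is nonnegative and controlled. We write $L_Y=L_{D_Y}$.

\begin{lemma}\label{modcomp}
After shrinking $H$, its action on each $X_Y$ is admissible, and $D_Y$ is compatible.
\end{lemma}

\begin{proof}
Let $Q$ be a finite set of curves filling $Y$. On $\ML(Y)$ we have $\|\alpha\|\asymp\sum_{\gamma\in Q}i(\alpha,\gamma)$ and $i(\alpha,\alpha')\le C\|\alpha\|\|\alpha'\|$. Therefore
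\begin{equation}\label{inter}
e^{D_Y(u)}\asymp\max_{\gamma,\gamma'\in Q}i(u\gamma,\gamma')\asymp\max_{\gamma\in Q}\|u\gamma\|\asymp\max_{\gamma'\in Q}\|u^{-1}\gamma'\|.
\end{equation}
Distance in $X_Y$ is at most logarithmic in intersection number, so $d(o,uo)\le CD_Y(u)+C$.

By Ivanov's theorem \cite{Iva}, $H$ contains an element that is pseudo-Anosov on $Y$, hence loxodromic. Suppose that a semigroup generating a finite index subgroup of $H$ has bounded orbits. We follow an argument from \cite{KM,GH2}. The closure in $P\ML(Y)$ of the semigroup orbit of a curve contains no minimal filling lamination. It carries a stationary measure for a law of full support on the semigroup. Every lamination in it determines a nonempty finite set of essential nonperipheral curves: its closed leaves and the boundary curves of the subsurfaces filled by its other components. We obtain a stationary measure on the countable set of finite sets of curves. Its atoms of maximal mass give a finite orbit of curves, a contradiction. So $(*)$ applies.

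Two distinct minimal filling laminations have positive intersection number, whatever their transverse measures. By Klarreich's theorem and compactness, $i(\alpha,\alpha')\ge c\|\alpha\|\|\alpha'\|$ for some $c>0$ and all curves $\alpha,\alpha'$ close enough to $h^+,h^-$ respectively. Take $\alpha=u\gamma$ and $\alpha'=v^{-1}\gamma'$, and maximize over $\gamma,\gamma'\in Q$. By \eqref{inter}, this gives \eqref{additive}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mod}]
Take $i_0=1$. By Thurston's theory \cite{Thu}, the pseudo-Anosov components of $\Psi_n$ lie in the pieces, and the largest stretching factor in $Y$ is $e^{\tau_{D_Y}(\Psi_n)}$. Apply Theorem \ref{lift}. If $L_Y>0$, then for large $n$ the element $\Psi_n$ is pseudo-Anosov on $Y$, with stretching factor $e^{mnL_Y+o(n)}$. If $L_Y=0$, all its stretching factors in $Y$ are $e^{o(n)}$. So $\frac1n\log\lambda_i(\Phi_n)\to\chi_i$, where the $\chi_i$ are the $L_Y$ in decreasing order, followed by zeros.

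Say that a measured lamination \emph{meets} $Y$ if it has positive intersection number with some essential nonperipheral curve of $Y$. Let $\chi'(\gamma)$ be the largest $L_Y$ over the pieces met by $\gamma$, or $0$ if there is none. The number $\lambda(\Psi_n,\gamma)$ is the largest stretching factor of a component met by $\gamma$, or $1$. Hence $\frac1n\log\lambda(\Phi_n,\gamma)\to\chi'(\gamma)$, uniformly in $\gamma$. It remains to identify $\chi'$ with $\chi$, and $\chi_1$ with $L$.

Suppose that $\gamma$ meets $Y$ and that $L_Y>0$. For $\gamma'\in Q$, the curves $u_{0,n}^{-1}\gamma'$ converge to a point of $\partial X_Y$. Their accumulation points in $P\ML(Y)$ therefore all intersect $\gamma$. So for large $n$,
\[
\|u_{0,n}\gamma\|\ge c\max_{\gamma'}i(\gamma,u_{0,n}^{-1}\gamma')\ge c'\max_{\gamma'}\|u_{0,n}^{-1}\gamma'\|\ge c''e^{D_Y(u_{0,n})}.
\]
Thus $\liminf\frac1n\log\|\Phi_n\gamma\|\ge\chi'(\gamma)$.

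For $t\ge0$, let $Z$ be the closed cone of measured laminations on $S$ that meet no piece with $L_Y>t$. We partition $Z$ as in Lemma \ref{cone}. On laminations that cross $\Sigma$, use the invariant function $i(\cdot,\Sigma)$. On those supported on $\Sigma$, use the total weight, which is also invariant. Sort the others by the first piece $Y$ in which they have a component, and use the length of their part in $Y$, together with $D_Y$. Lemma \ref{cone} shows that lengths in $Z$ grow, uniformly, at exponential rate at most $t$. Taking $t=\chi'(\gamma)$ gives $\chi(\gamma)=\chi'(\gamma)$. Taking $t=\chi_1$ gives $L\le\chi_1$, and the reverse inequality is clear.
\end{proof}

\section{The spectral theorem for $\Out(F_N)$}\label{s4}

\subsection{Background}

\paragraph*{Relative free factor graphs.}
Let $A=G_1*\dots*G_k*F_r$ be a finitely generated free group, with free factor system $\F=\{[G_1],\dots,[G_k]\}$. An element or subgroup is \emph{peripheral} if it is conjugate into some $G_i$. The pair $(A,\F)$ is \emph{nonsporadic} if $k+r\ge3$ or $(k,r)=(0,2)$.

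A \emph{free splitting} is a nontrivial minimal simplicial $A$-tree with trivial edge stabilizers in which each $G_i$ is elliptic. It is a \emph{Grushko tree} if all its vertex stabilizers are peripheral. A \emph{proper free factor} is a nonperipheral vertex stabilizer of a free splitting. A nonperipheral element is \emph{simple} if it lies in a proper free factor. An automorphism is \emph{fully irreducible} if no positive power fixes the conjugacy class of a proper free factor.

Metric Grushko trees form the relative outer space $\mathcal O$. Its closure $\overline{\mathcal O}$ is projectively compact. The graph $\FF$ has the free splittings as vertices. Two of them are adjacent if they have a common refinement or a common nonperipheral elliptic element. Automorphisms act on trees by $\|g\|_{T\cdot u}=\|ug\|_T$ and $uT=T\cdot u^{-1}$. We write $\Lip(T,T')$ for the best Lipschitz constant of an equivariant map. A tree in $\overline{\mathcal O}\setminus\mathcal O$ is \emph{arational} if every proper free factor acts on its minimal subtree as on a Grushko tree.

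\begin{theo}[Guirardel--Horbez, Handel--Mosher, Horbez]\label{back}
Let $(A,\F)$ be nonsporadic.
\begin{enumerate}
\item[(a)] The graph $\FF$ is hyperbolic, and its loxodromic elements are the fully irreducible ones \cite{HM2,GH2}. For Grushko trees of equal covolume, $d(T,T')\le C\log\Lip(T,T')+C$ \cite[Lipschitz Projection Theorem]{HM3}.
\item[(b)] A subgroup of $\Out(A,\F)$ with no finite orbit of conjugacy classes of proper free factors contains a fully irreducible element \cite[Theorem 1]{GH2}.
\item[(c)] The boundary $\partial\FF$ is the space of arational trees, modulo equivariant alignment-preserving bijections. If a sequence in $\mathcal O$ converges to an arational tree, it converges in $\FF$ to the corresponding boundary point. If it converges to any other tree, it has no accumulation point in $\partial\FF$ \cite[Theorem 3]{GH2}.
\item[(d)] One can associate to every nonarational tree in $\overline{\mathcal O}$, measurably and equivariantly, a nonempty finite set of conjugacy classes of proper free factors; see \cite{Hor2} and \cite[Section 5]{GH2}.
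\item[(e)] An arational tree is relatively free or is an arational surface tree; see \cite{Hor2} and \cite[Section 11]{GH1}. In particular, it has at most one conjugacy class of nonperipheral point stabilizers, and these are cyclic.
\end{enumerate}
\end{theo}

We also use \emph{bounded backtracking}, see \cite{GH1}. Given a Grushko tree $S$, there is $B$ with the following property. Under an equivariant map $f$ from $S$ to a free splitting, the image of any segment $[x,y]$ lies within $B\,\Lip(f)$ of $[fx,fy]$.

\paragraph*{Laminations.}
We refer to \cite{BFH} for the space of lines of $F_N$, its weak topology, and attracting laminations. Attracting laminations of $h$ and $h^{-1}$ with the same free factor support are called \emph{dual}. Every automorphism has a power $h$ such that $h$ and $h^{-1}$ are rotationless.

\begin{theo}[Handel--Mosher {\cite[Theorems F and H]{HM1}}]\label{weak}
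Let $h,h^{-1}\in\Out(F_N)$ be rotationless, with a dual pair of laminations $\Lambda^\pm$. There is an $F_N$-tree with trivial arc stabilizers whose system $\A_{na}$ of point stabilizers has the following properties.
\begin{enumerate}
\item A conjugacy class is carried by $\A_{na}$ if and only if it is not weakly attracted to $\Lambda^+$ under iteration of $h$.
\item For all neighbourhoods $V^\pm$ of generic leaves of $\Lambda^\pm$, there is $p\ge1$ such that every line $l$ satisfies $l\in V^-$, or $h^pl\in V^+$, or is carried by $\A_{na}$.
\end{enumerate}
\end{theo}

Finally, we recall two classical facts. First, a nontrivial action of a free group of finite rank $r$ on an $\mathbb R$-tree with trivial arc stabilizers has finitely many conjugacy classes of nontrivial point stabilizers, all of rank less than $r$ \cite{GL}. Second, a finite set of conjugacy classes of a free group is simultaneously elliptic in no nontrivial splitting over the trivial group if and only if, in some basis, its Whitehead graph is connected and has no cut vertex. This is Whitehead's lemma \cite{Sta}.

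\subsection{The strata of the walk}

Let $G$ be the group generated by the support of $\mu$. Choose a chain of free factor systems
\[
\emptyset=\F_0\sqsubset\F_1\sqsubset\dots\sqsubset\F_s=\{[F_N]\}
\]
of maximal length among those preserved by a finite index subgroup of $G$. Let $H$ be a normal subgroup of finite index that fixes each component of each $\F_j$. By maximality, $\F_j$ has exactly one component $[A_j]$ that is not in $\F_{j-1}$. We view $A_j$ relative to the system induced by $\F_{j-1}$. Again by maximality, $H$ has no finite orbit of proper free factors of this pair.

Fix a Grushko tree $S_j$ of the pair, and put $D_j(u)=\log\Lip(S_j,S_j\cdot u)$. In the sporadic cases we take for $S_j$ the Grushko tree with one orbit of edges. It is invariant, so $D_j=0$. Changing $S_j$ changes $D_j$ by a bounded amount, which will not matter.

In the next three subsections we fix a nonsporadic index $j$ and drop it from the notation. So we have $(A,\F)$, the tree $S$, the function $D$, and the graph $X=\FF$ with a basepoint $o$.

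\begin{lemma}\label{cand}
There is a finite set $Q$ of simple elements such that $\Lip(S,T)\asymp\max_{g\in Q}\|g\|_T$ for all metric free splittings $T$. In particular $D$ is controlled.
\end{lemma}

\begin{proof}
Take a basis of $A$ made of bases of the $G_i$ and of $F_r$. Let $Q$ consist of the nonperipheral elements of the form $a$ or $aa'$, with $a,a'$ in this basis. They are simple because the pair is nonsporadic. Let $\rho=\max_Q\|g\|_T$. The axes or fixed sets of any two basis elements are within $\rho/2$ of each other. By Helly's property for trees, some point is moved at most $2\rho$ by each basis element. That point is within $\rho$ of the fixed point of each $G_i$. This gives an equivariant map $S\to T$ with Lipschitz constant $O(\rho)$. The reverse inequality is clear.
\end{proof}

We claim that criterion $(*)$ applies. By Theorem \ref{back}(a) and (b), we have $d(o,uo)\le CD(u)+C$, and $H$ contains a loxodromic element. Suppose that a semigroup generating a finite index subgroup has bounded orbits. By (c), the projective closure of its orbit of $S$ contains no arational tree. As in Lemma \ref{modcomp}, a stationary measure on this closure and (d) give a finite orbit of proper free factors, a contradiction. We may therefore shrink $H$ so that all its actions on the graphs $\FF$ are admissible.

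\subsection{Additivity along fully irreducible elements}

Let $h\in H$ be loxodromic on $\FF$. We freely replace $h$ by a positive power. By \cite[Theorem 5.1.5]{BFH}, its restriction to $A$ has a relative train track representative $f:\Gamma_A\to\Gamma_A$ with a filtration element realizing $\F$. By full irreducibility, the top stratum is exponential and aperiodic, and its complement realizes $\F$. We call the edges of the top stratum \emph{active}. It follows that $h$ has exactly one attracting lamination $\Lambda^+$ carried by $[A]$ and not by $\F$. The corresponding lamination $\Lambda^-$ of $h^{-1}$ is its dual. Let $\A_{na}$ be given by Theorem \ref{weak}, applied in $F_N$.

We take for $S$ the Grushko tree obtained from the universal cover of $\Gamma_A$ by collapsing the inactive edges, and give its edges length one. A \emph{tile} is a tightened iterated image of an active edge. Tiles are subpaths of generic leaves of $\Lambda^+$, and they project to legal segments of $S$. Every tile is crossed by all tiles of high enough level. With the Perron--Frobenius metric, the rescaled trees $S\cdot h^k$ converge to a tree $T^+$, and the natural map $S\to T^+$ embeds legal segments. Since $S\cdot h^k=h^{-k}S$, Theorem \ref{back}(c) shows that $T^+$ is arational and represents $h^-$.

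\begin{lemma}\label{tile}
There are a tile $w$ and a neighbourhood $U$ of $h^-$ with the following property. Let $T\in U$ be a metric free splitting, and $\varphi:S\to T$ an equivariant map with best Lipschitz constant. If $[x,y]\subset S$ contains $k$ nonoverlapping translates of $w$, then $d(\varphi x,\varphi y)\ge k\,\Lip(S,T)$.
\end{lemma}

\begin{proof}
Normalize so that $\Lip(S,T)=1$. By bounded backtracking, it suffices to find $w$ and $U$ such that the endpoints of $w$ are always sent at least $4B+1$ apart. Suppose that this fails. Then there are tiles $w_k$ of level $k$ and free splittings $T_k\to h^-$ for which it fails. By bounded backtracking, the endpoints of every subsegment of $w_k$ are sent at most $6B+1$ apart in $T_k$.

By Lemma \ref{cand}, a subsequence of $(T_k)$ converges to some $T\in\overline{\mathcal O}$. Each $T_k$ is approximated by Grushko trees refining it. So Theorem \ref{back}(c) gives an equivariant alignment-preserving bijection $T^+\to T$. Under $S\to T^+\to T$, a legal edge path maps onto a segment, with no overlap between edges. The images of edges have length at least some $c>0$.

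In a long tile, find an oriented edge $e$ and a translate $ae$ far ahead of it, with the same orientation. The axis of $a$ is legal, so $\|a\|_T\ge c\|a\|_S$. We may thus arrange that $\|a\|_T>6B+1$. For large $k$ we have $\|a\|_{T_k}>6B+1$, while $w_k$ contains a translate of a segment $[x,ax]$. This is a contradiction.
\end{proof}

The use of Whitehead graphs in the next lemma follows Algom-Kfir \cite{AK}.

\begin{lemma}\label{line}
At most one line crosses an active edge and is carried by both $[A]$ and $\A_{na}$. If it exists, it is the axis of an element $a_0\in A$, and it is not a limit of axes of simple elements.
\end{lemma}

\begin{proof}
Such a line is carried by the intersection $A'$ of $A$ with a subgroup from $\A_{na}$, and $A'$ is finitely generated. Suppose that an element of $A$ is hyperbolic in $T^+$. Its iterates under $h$ have unbounded length in $S$ and a bounded number of illegal turns. So they contain arbitrarily long legal segments, and it is attracted to $\Lambda^+$. Hence every element of $A'$ is elliptic in $T^+$, and $A'$ fixes a point. Theorem \ref{back}(e) gives the first assertions. Since $T^+$ is arational, $a_0$ is not simple.

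Choose $a_i\in G_i$ contained in no proper free factor of the group $G_i$. In any splitting of $A$ over the trivial group, if $a_i$ is elliptic then so is $G_i$. So a nonperipheral $g$ is simple if and only if $g,a_1,\dots,a_k$ are simultaneously elliptic in such a nontrivial splitting. By Whitehead's lemma, in some basis the Whitehead graph of $\{a_0,a_1,\dots,a_k\}$ is connected without cut vertex. If the axis of $g$ is close to that of $a_0$, then the Whitehead graph of $\{g,a_1,\dots,a_k\}$ contains this graph. So $g$ is not simple.
\end{proof}

\begin{prop}\label{outcomp}
The function $D$ is compatible with the action on $\FF$.
\end{prop}

\begin{proof}
We must prove \eqref{additive}. Apply Lemma \ref{tile} to $h^{-1}$, and let $V^-$ be the set of lines crossing the resulting tile. An element of $A$ with axis in $V^-$ is hyperbolic in every free splitting close to $h^+$. For $g\in Q$, the element $ug$ is elliptic in a free splitting at bounded distance from $uo$. So there is a neighbourhood $U^+$ of $h^+$ such that the axis of $ug$ avoids $V^-$ whenever $uo\in U^+$ and $g\in Q$.

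Let $\mathcal Z$ be the closure of this set of axes. It misses the open set $V^-$. By Lemma \ref{line}, no line of $\mathcal Z$ that crosses an active edge is carried by $\A_{na}$. By Theorem \ref{weak}, there is $p$ such that the image under $h^p$ of every such line crosses the tile $w$.

The space of lines of $\mathcal Z$ with a marked active edge is compact. By bounded cancellation, an occurrence of $w$ in $h^pl$ persists for all marked lines close to $l$. So we can always find an occurrence at uniformly bounded distance from the image of the marked edge. Consequently, for $uo\in U^+$ and $g\in Q$, the axis of $h^pug$ contains on average at least $c\|ug\|_S$ nonoverlapping translates of $w$ per period. Here $c>0$ does not depend on $u$.

Suppose in addition that $T=S\cdot(vh^{-p})=h^pv^{-1}S$ lies in $U$. This holds when $v^{-1}o$ is close enough to $h^-$. Lemma \ref{tile} gives
\[
\|vug\|_S=\|h^pug\|_T\ge c\,\|ug\|_S\,e^{D(vh^{-p})}\ge c\,e^{-D(h^p)}\,\|ug\|_S\,e^{D(v)}.
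\]
Maximize over $g\in Q$ and use Lemma \ref{cand}.
\end{proof}

\subsection{Conjugacy classes that cross a stratum}

We now consider all conjugacy classes of $F_N$. Attach loops to $\Gamma_A$ to get a marked graph $\Gamma$ for $F_N$.

\begin{lemma}\label{survive}
There are $C_0,c>0$ and a neighbourhood $U'$ of $h^-$ such that, for every $M_0$, there is a neighbourhood $V^+$ of a generic leaf of $\Lambda^+$ with the following property. Let $v_1,\dots,v_b\in H$ and $v_{k,b}=v_b\cdots v_{k+1}$. Suppose that
\[
v_{0,b}^{-1}o\in U'\qquad\text{and}\qquad\sum_{k=1}^be^{C_0|v_k|+C_0}\,e^{D(v_{k,b})-D(v_{0,b})}\le M_0.
\]
Then $\|v_{0,b}\,g\|\ge c\,e^{D(v_{0,b})}$ for every conjugacy class $g$ of $F_N$ whose axis lies in $V^+$.
\end{lemma}

\begin{proof}
Choose $U'$ so that the first condition implies $S\cdot v_{0,b}\in U$. Let $V^+$ be the set of lines crossing a fixed tile that contains at least $2M_0+1$ nonoverlapping copies of $w$. If $g$ is conjugate into $A$, its axis in $S$ contains translates of $w$ with a definite frequency per period, and Lemma \ref{tile} concludes.

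Otherwise, choose a representative $g$ whose axis crosses this tile inside the minimal subtree of $A$ in $\widetilde\Gamma$. As $A$ is a free factor, the ends $\alpha,\alpha'$ of the axis are not in $\partial A$. Represent the $v_k$ by automorphisms preserving $A$. Let $T_k$ be $\widetilde\Gamma$ with the action precomposed by $v_k\cdots v_1$. Let $p_k,p'_k$ be the projections of $\alpha,\alpha'$ to the minimal subtree of $A$ in $T_k$. Let $\bar p_k,\bar p'_k$ be their images in $S_k=S\cdot v_{0,k}$. Choose equivariant maps $\varphi_k:S_k\to S_b$ with Lipschitz constants $e^{D(v_{k,b})}$, where $\varphi_b$ is the identity. We claim that, for a suitable $C_0$,
\begin{equation}\label{onestep}
d(\varphi_{k-1}\bar p_{k-1},\varphi_k\bar p_k)\le e^{C_0|v_k|+C_0}\,e^{D(v_{k,b})},
\end{equation}
and likewise for $\bar p'_k$.

Let $\kappa$ denote any quantity bounded by $e^{C|v_k|+C}$ with $C$ uniform. There is an equivariant $\kappa$-quasi-isometry $T_{k-1}\to T_k$. A quasi-isometry of trees preserves convex hulls and medians up to an error polynomial in its constants. So it sends $p_{k-1}$ within $\kappa$ of $p_k$. By cocompactness, there are two noncommuting elements $a,a'\in A$ that move $p_{k-1}$ a uniformly bounded distance. They move $p_k$ at most $\kappa$. Since $e^{D(v_{k-1,b})}\le\kappa e^{D(v_{k,b})}$, they move both points in \eqref{onestep} by at most $\rho=\kappa e^{D(v_{k,b})}$. If these points were more than $10\rho$ apart, then $a$ and $a'$ would act as translations on the middle of the segment joining them, and $[a,a']$ would fix an arc. This is impossible in $S_b$, so \eqref{onestep} holds.

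The segment $[\bar p_0,\bar p'_0]$ contains $2M_0+1$ nonoverlapping translates of $w$. By Lemma \ref{tile} and the sum of the inequalities \eqref{onestep},
\[
d(\bar p_b,\bar p'_b)\ge(2M_0+1)e^{D(v_{0,b})}-2M_0e^{D(v_{0,b})}=e^{D(v_{0,b})}.
\]
In particular $p_b\ne p'_b$, so the axis of $g$ in $T_b$ contains $[p_b,p'_b]$. This segment projects into $\Gamma_A$, whereas the loop of $v_{0,b}\,g$ does not lie in $\Gamma_A$. So the segment is shorter than one period, which proves the lemma.
\end{proof}

\subsection{Slow conjugacy classes are deterministic}

Assume now that $L_D>0$, and let $h\in H^+$ be a suitable power of the element given by Lemma \ref{good}. Let $\A$ be the set of nontrivial conjugacy classes carried by $\A_{na}$, and put
\[
\N=\bigcap_{u\in H}u\A.
\]

\begin{prop}\label{fast}
Almost surely, the following hold.
\begin{enumerate}
\item For all large $n$ and all $g\notin\N$, we have $\log\lambda(\Psi_n,g)\ge\tau_D(\Psi_n)$.
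\item For all $g\notin\N$, we have $\liminf_n\frac1n\log\|u_{0,n}g\|\ge L_D$.
\end{enumerate}
\end{prop}

\begin{proof}
\textbf{Step 1: Test times.}
Apply Lemma \ref{survive} to $h$ and to $h^{-1}$, with a common $C_0$. Let $M$ and $\check M$ be the functions of the future and of the past given by Proposition \ref{errors}. Choose $R$ so that having Gromov product at least $R$ with $h^-$ or $h^+$ implies lying in the corresponding neighbourhood $U'$. For large $K$ and $M_0$, the events
\[
\mathcal E^+=\mathcal G^+(R,K)\cap\{M\le M_0\},\qquad\mathcal E^-=\mathcal G^-(R,K)\cap\{\check M\le M_0\}
\]
have positive probability. Lemma \ref{survive} then provides neighbourhoods $V^\pm$, and Theorem \ref{weak} provides $p$. Fix a word of length $q$ in the support of $\mu$ that spells $h^p$.

Call $t$ a \emph{test time} if $\theta^t\omega\in\mathcal E^-$, the next $q$ increments form this word, and $\theta^{t+q}\omega\in\mathcal E^+$. By independence, this has positive probability. At a test time, Theorem \ref{weak} gives, for every class $g$:
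\begin{equation}\label{tri}
u_{0,t}\,g\in\A,\quad\text{or}\quad u_{0,t}\,g\in V^-,\quad\text{or}\quad u_{0,t+q}\,g\in V^+.
\end{equation}
Here we identify a class with its axis.

\medskip\noindent\textbf{Step 2: Finitely many test times detect $\N$.}
Finite intersections of translates of $\A$ satisfy the descending chain condition. Indeed, each is the set of classes carried by finitely many finitely generated subgroups. Intersecting with a further translate of $\A$ selects the elliptic elements for a tree with trivial arc stabilizers. By \cite{GL}, this either keeps a given subgroup, or replaces it by finitely many subgroups of smaller rank. Such replacements can occur only finitely many times.

Therefore the set $\A(\omega)=\bigcap_tu_{0,t}^{-1}\A$, where $t\in\mathbb Z$ ranges over the test times, is already the intersection over $|t|\le\rho(\omega)$, for some finite $\rho(\omega)$. It takes countably many values, and $\A(\theta\omega)=u_1\A(\omega)$. By Lemma \ref{fixed}, it is $H$-invariant. It contains $\N$ and lies in a translate of $\A$, so it equals $\N$.

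Fix $\rho_0$ with $\mathbb P(\rho\le\rho_0)>0$. By Birkhoff's theorem, for large $n$ there is $t_0\in[0.45n,0.55n]$ with $\rho(\theta^{t_0}\omega)\le\rho_0$. Since $\N$ is invariant, we conclude:
\begin{quote}
$(**)$ For large $n$ and every $g\notin\N$, there is a test time $t\in[0.4n,0.6n]$ with $u_{0,t}\,g\notin\A$.
\end{quote}

\noindent\textbf{Step 3: The periodic path.}
Take $n$ so large that $(**)$, Lemma \ref{good} and Proposition \ref{errors} apply, and that $\tau_{\check D}(\Psi_n)>0$. The last condition is provided by Theorem \ref{lift}. None of these conditions involves $g$. Let $g\notin\N$ and $k\ge0$. The class $g_k=\Psi_n^kg$ is not in $\N$. Let $t$ be a test time given by $(**)$ for $g_k$.

Suppose that $u_{0,t}\,g_k\in V^-$. Apply Lemma \ref{survive} for $h^{-1}$ to the periodic path, run backwards from time $t$ to time $-kmn$. Its hypotheses hold by Lemma \ref{good} and Proposition \ref{errors}. We get
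\[
\|g\|\ge c\exp\check D(u^n_{-kmn,t})\ge c\exp\big(k\,\tau_{\check D}(\Psi_n)-\check D(u_{0,t}^{-1})\big).
\]
As $t$ ranges over a finite set, this fails when $k$ is large. Fix such a $k$. By \eqref{tri}, $u_{0,t+q}\,g_k\in V^+$. Now apply Lemma \ref{survive} forwards, from time $t+q$ to time $k'mn$ with $k'\ge1$:
\[
\|\Psi_n^{k+k'}g\|\ge c\exp D(u^n_{t+q,k'mn})\ge c\exp\big(k'\tau_D(\Psi_n)-D(u_{0,t+q})\big).
\]
Letting $k'\to\infty$ proves Assertion 1.

\medskip\noindent\textbf{Step 4: The original path.}
Let $g\notin\N$. By $(**)$, there are arbitrarily large test times $t$ with $u_{0,t}\,g\notin\A$. If $u_{0,t}\,g\in V^-$, running backwards to time $0$ gives $\|g\|\ge c\,e^{\check D(u_{0,t})}$. This fails for large $t$. So $u_{0,t+q}\,g\in V^+$ for some test time $t$. Then $\|u_{0,b}\,g\|\ge c\,e^{D(u_{t+q,b})}$ for all large $b$, which proves Assertion 2.
\end{proof}

\subsection{Conclusion of the proof}

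We restore the index $j$, write $L_j=L_{D_j}$, and let $\N_j$ be the set defined above when $L_j>0$. For $t\ge0$, let $\mathcal M_t$ be the set of nontrivial classes that belong to $\N_j$ for every $j$ with $L_j>t$. It is $H$-invariant. When it is nonempty, define the controlled function
\[
E_t(u)=\log\sup_{g\in\mathcal M_t}\frac{\|ug\|}{\|g\|}.
\]

\begin{lemma}\label{slow}
We have $L_{E_t}\le t$.
\end{lemma}

\begin{proof}
Let $Z$ be the closure, in the space of nonzero geodesic currents of $F_N$, of the positive multiples of the counting currents $\eta_g$ with $g\in\mathcal M_t$. Let $\nn$ be the continuous extension of word length. Then $E_t$ is the function $E$ of Lemma \ref{cone}. Let $Z_j$ be the set of currents in $Z$ whose support is carried by $\F_j$ and not by $\F_{j-1}$.

A current $\eta\in Z_j$ is a sum of currents on the components of $\F_j$. Let $\nn_j(\eta)>0$ be the mass that its part on $A_j$ gives to the edges that are not collapsed in $S_j$. On currents of $A_j$, this is the continuous linear extension of $g\mapsto\|g\|_{S_j}$. By density of multiples of counting currents, $\nn_j(u\eta)\le e^{D_j(u)}\nn_j(\eta)$.

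Now suppose $L_j>t$. The support of every current in $Z$ is then carried by the system $\A_{na}$ of the $j$-th stratum, since this is a closed condition. By Lemma \ref{line}, every $\eta\in Z_j$ is the sum of a positive multiple of $\eta_{a_0}$ and of a current carried by $\F_{j-1}$. The same is true of $u\eta$ for $u\in H$. So if $Z_j$ is nonempty, then $H$ fixes $\eta_{a_0}$, and $\nn_j$ is invariant. We may thus replace $D_j$ by $0$ for all such $j$, and Lemma \ref{cone} concludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{out}]
Take $i_0=1$, so that $\Psi_n=\Phi_n^m$. Each attracting lamination of $\Psi_n$ is carried by $\F_j$ and not by $\F_{j-1}$ for exactly one $j$. Compute lengths in $S_j$ using a relative train track map that realizes the chain. This shows that $e^{\tau_{D_j}(\Psi_n)}$ is the largest expansion factor of the laminations of index $j$, or $1$ if there is none.

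If $L_j=0$, these factors are all $e^{o(n)}$ by Lemma \ref{king}. If $L_j>0$, apply Proposition \ref{outcomp} and Theorem \ref{lift}. For large $n$, the element $\Psi_n$ is fully irreducible on the $j$-th pair. So it has exactly one lamination of index $j$, with expansion factor $e^{mnL_j+o(n)}$. Hence $\frac1n\log\lambda_i(\Phi_n)\to\chi_i$, where the $\chi_i$ are the $L_j$ in decreasing order, followed by zeros. For $t=\chi_1$, the set $\mathcal M_t$ contains all classes, so $L\le\chi_1$ by Lemma \ref{slow}. The reverse inequality follows from $\lambda(\Phi_n)\le\|\Phi_n\|$. This proves Assertion 1.

For a class $g$, let $\chi'(g)$ be the largest $L_j>0$ with $g\notin\N_j$, or $0$ if there is none. This function takes finitely many values. If $t=\chi'(g)$, then $g\in\mathcal M_t$. By Lemmas \ref{king} and \ref{slow},
\[
\log\lambda(\Psi_n,g)\le E_t(\Psi_n)\le mnt+o(n),
\]
with an error independent of $g$. Proposition \ref{fast} and Theorem \ref{lift} give the matching lower bound, also independently of $g$; for $t=0$ it is trivial. So $\frac1n\log\lambda(\Phi_n,g)\to\chi'(g)$ uniformly. Finally, Lemma \ref{slow} and the second assertion of Proposition \ref{fast} give $\frac1n\log\|\Phi_ng\|\to\chi'(g)$. Thus $\chi'=\chi$, and Assertion 2 follows.
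\end{proof}

\end{document}
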